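\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\FJ}{\mathcal{FJ}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title[A sharp splitting theorem for aspherical manifolds]{A sharp splitting theorem for codimension-one maps of aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $j\colon N^n\to M^{n+1}$ be a two-sided $\pi_1$-injective map of closed aspherical manifolds, with $n\geq4$. We prove that, up to homotopy equivalence, $j$ is a finite cover of an open embedding if and only if it does not cross itself. No hypothesis on the fundamental groups is needed. It follows that the splitting theorem of Kar and Niblo holds for every $n\geq5$, and that one model of $M$ serves for all maps at once. We also obtain embeddings in dimension $n=4$, and a superrigidity theorem which does not assume the Borel conjecture for $M$.
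\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\textit{\textbf{Conventions}: Manifolds are topological, connected and without boundary unless we say otherwise. A hypersurface is a closed, bicollared submanifold of codimension one. Throughout, $M$ is a closed aspherical $(n+1)$-manifold, $G=\pi_1(M)$, and $M_K=K\backslash\tilde M$ for $K\leq G$. A $G$-tree is a simplicial tree on which $G$ acts minimally, without inversions and without a global fixed point.}
\medskip

A map can sometimes be improved to an embedding for reasons that are visible in the fundamental group. For surfaces in $3$-manifolds a model result is that of Freedman, Hass and Scott \cite{FHS}. Kar and Niblo \cite{KN} found a high dimensional instance. To describe it, say that a map $j\colon N^n\to M^{n+1}$ \emph{covers a hypersurface} if it is homotopic to a composite
\begin{equation}\label{diagram}
N\xrightarrow{\ h'\ }U_0\xrightarrow{\ p\ }U\hookrightarrow M'\xrightarrow{\ h\ }M,
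\end{equation}
where $M'$ is a closed manifold, $h$ and $h'$ are homotopy equivalences, $p$ is a finite cover and $U$ is a hypersurface. Their main theorem says that a $\pi_1$-injective map of closed, orientable, aspherical manifolds covers a hypersurface under three hypotheses:
\begin{itemize}
\item $n$ is even and at least $6$;
\item $\pi_1(N)$ has property FW, that is, all its actions on CAT(0) cube complexes have fixed points;
\item $\widetilde K_0(\Z C)=0$ for every torsion free finite extension $C$ of $\pi_1(N)$.
\end{itemize}
They deferred odd $n$ to a sequel, which to our knowledge has not appeared, and they asked what happens when $n=4$.

We replace property FW by a condition that is both necessary and sufficient. Let $j$ be $\pi_1$-injective, with $N$ closed and aspherical, and put $H=j_*\pi_1(N)$. Call $j$ \emph{two-sided} if $j^*w_1(M)=w_1(N)$. This holds if both manifolds are orientable, and can always be arranged on a double cover of $N$. For such a map $M_H$ has exactly two ends (Lemma \ref{ends}). The components of the pullback $N\times_MM_H$ are the \emph{elevations} of $j$. Each is a covering space of $N$ which maps properly to $M_H$. We say that $j$ \emph{crosses itself} if some elevation meets every neighbourhood of each end of $M_H$. This depends only on $H\leq G$, because homotopies of compact spaces lift to proper homotopies.

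We write $\FJ$ for the class of groups satisfying the $K$- and $L$-theoretic Farrell--Jones conjectures with coefficients and finite wreath products. It contains the hyperbolic groups and the CAT(0) groups.

\begin{theorem}\label{main}
Let $n\geq4$ and let $j\colon N^n\to M^{n+1}$ be a two-sided $\pi_1$-injective map of closed aspherical manifolds. The following are equivalent.
\begin{enumerate}
\item[(a)] The map $j$ does not cross itself.
\item[(b)] The map $j$ has a factorisation \eqref{diagram} in which $U$ is an open subset of $M'$.
\item[(c)] The map $j\times\id\colon N\times S^1\to M\times S^1$ covers a hypersurface.
\end{enumerate}
Suppose further that every subgroup $C\leq G$ containing $H$ with finite index satisfies the following: if $n\geq5$ then $\widetilde K_0(\Z C)=0$, and if $n=4$ then $C$ lies in $\FJ$ and is the fundamental group of a closed aspherical $4$-manifold. Then these conditions are also equivalent to:
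\begin{enumerate}
\item[(d)] The map $j$ covers a hypersurface.
\end{enumerate}
\end{theorem}

If $\pi_1(N)$ has property FW then every connected covering space of $N$ has at most one end \cite{Sageev,Cornulier}, so (a) is automatic. Theorem \ref{main} therefore contains the theorem of Kar and Niblo, and extends it to all $n\geq5$ and to non-orientable manifolds. The new cases include the closed $5$-manifolds covered by $SL_3(\R)/SO(3)$. Statements (b) and (c) need no $K$-theoretic hypothesis at all. Some condition like (a) is needed, as one sees by multiplying a figure-eight geodesic on a hyperbolic surface by a torus.

In \cite{KN} the manifold $M'$ depends on $j$. We show that it need not.

\begin{theorem}\label{universal}
Let $n\geq4$. There are a closed manifold $M'$, a homotopy equivalence $h\colon M'\to M$ and finitely many disjoint open sets $U_1,\dots,U_r\subset M'$ with the following property. Every two-sided $\pi_1$-injective map $j\colon N^n\to M$, where $N$ is closed and aspherical and $\pi_1(N)$ has property FW, has a factorisation \eqref{diagram} with this $h$ and with $U$ one of the $U_i$. If $j$ satisfies the further hypothesis of Theorem \ref{main}, then this $U_i$ is the product of a hypersurface with $\R$.
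\end{theorem}

Kar and Niblo obtain an embedding in $M$ itself when $M$ satisfies the Borel conjecture, or under Cappell's square root closed condition. We give a different sufficient condition. Recall that $H$ has \emph{finite height} in $G$ if there is $k$ such that $\bigcap_{i=1}^kg_iHg_i^{-1}$ is finite whenever the cosets $g_iH$ are distinct.

\begin{theorem}[Topological superrigidity]\label{rigid}
Let $n\geq4$ and let $j\colon N^n\to M^{n+1}$ be a $\pi_1$-injective map of closed, orientable, aspherical manifolds which does not cross itself. Suppose that $\pi_1(N)\in\FJ$. If $n=4$, suppose also that $H$ has infinite index in every larger subgroup of $G$, or that $N$ is an irreducible locally symmetric space of non-compact type. Then $j$ is homotopic to a composite $N\to N'\hookrightarrow M'\to M$ of a finite cover, the inclusion of a hypersurface and a homotopy equivalence $h$.

If $H$ has finite height in $G$, or if $M$ satisfies the Borel conjecture, one may take $M'=M$ and $h=\id$.
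\end{theorem}

For example, if $H\in\FJ$ is malnormal then every elevation is $N$ or the one-ended manifold $\tilde N$. So $j$ is homotopic to an embedding, for every $n\geq4$ and with no further hypothesis on $M$.

We do not know whether one can always take $M'=M$, nor whether the further hypothesis can be removed from (d). When $n=4$ the realisability of $C$ is a serious question: a Poincar\'e duality group with no aspherical $4$-manifold model has recently been announced \cite{PD4}.

\bigskip

The proofs have an algebraic and a topological stage. The first rests on the splitting theorem of Kropholler and Roller \cite{KR}, whose hypothesis is an algebraic form of (a). For Theorem \ref{universal} we add the JSJ theory of Guirardel and Levitt \cite{GL}; an algebraic decomposition of this kind over property (T) subgroups was announced in \cite{KN}. The main new ingredient is the second stage.

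\begin{theorem}\label{realise}
Let $n\geq4$ and let $T$ be a $G$-tree whose edge stabilisers $G_e$ are finitely presented $PD^n$ groups. There is a closed aspherical manifold $M'$ with fundamental group $G$ which contains disjoint aspherical open sets $R_e$, one for each orbit of edges, such that $\pi_1(R_e)$ maps isomorphically onto $G_e$. Each $R_e$ is a ribbon in the sense of Definition \ref{ribbon}.
\end{theorem}

Kar and Niblo use Cappell's nilpotent normal cobordism \cite{Cappell}, and their parity restriction comes from the middle dimension. For $n\geq5$, one splitting and $\widetilde K_0(\Z C)=0$, both parities can also be reached through the theory announced in \cite{CappellBAMS}. We use neither. We take the covering spaces of $M$ belonging to the vertex groups, make their ends tame by an infinite version of Quillen's plus construction, and glue the ends in pairs, following an idea of Siebenmann \cite{Sieb70}. Taming is necessary, as Davis's manifolds \cite{Davis} show; see \cite{Guilbault} for the theory of such ends.

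The method also removes property (T), smoothness and the restriction $d\geq2$ from the obstruction result of \cite{KN}.

\begin{corollary}\label{obstruction}
Let $N^{4d}$ and $M^{4d+1}$ be closed, orientable, aspherical manifolds, with $d\geq1$. Suppose that $\pi_1(N)\in\FJ$, that $N$ has a non-zero rational Pontryagin number, and that $b_1(M)=0$. Then no map $N\to M$ is $\pi_1$-injective.
\end{corollary}

Section \ref{trees} constructs the trees and Section \ref{prereq} contains the results about ends. Theorems \ref{main}, \ref{universal} and \ref{realise} are proved in Section \ref{proofs}, Theorem \ref{rigid} in Section \ref{rigidity}, and Corollary \ref{obstruction} in Section \ref{application}.

\section{Trees for Poincar\'e duality groups}\label{trees}

We use two standard facts about Poincar\'e duality groups of dimension $n$, or $PD^n$ groups. A torsion free group commensurable with a $PD^n$ group is a $PD^n$ group \cite[VIII.10.2]{Brown}. A subgroup of infinite index in a $PD^n$ group has cohomological dimension less than $n$ \cite{Strebel}. The first lemma is a form of coarse Alexander duality; compare \cite{KK}.

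\begin{lemma}\label{ends}
Let $W$ be an aspherical $(n+1)$-manifold with fundamental group $C$.
\begin{enumerate}
\item $W$ has at most $1+\dim H_n(C;\F)$ ends.
\item If $C$ is a $PD^n$ group then $W$ has at most two ends. It has two if and only if $w_1(W)$ is the orientation character of $C$.
\item In that case every neighbourhood $U$ of an end contains another, $V$, such that the inclusion $\tilde V\to\tilde U$ of their preimages in $\tilde W$ is zero on reduced homology. If $U$ is connected then $\pi_1(U)\to C$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $H^*_\infty$ for the direct limit of the cohomology of complements of compact sets. For any local coefficients there is an exact sequence
\[
H^k_c(W)\to H^k(W)\to H^k_\infty(W)\xrightarrow{\ \delta\ }H^{k+1}_c(W)\to H^{k+1}(W).
\]
Since $H^1_c(W;\F)\cong H_n(C;\F)$, this gives (1) and the first claim of (2).

Let $C$ be a $PD^n$ group and put $w=w_1(W)$. The group $H^1_c(W;\Z)\cong H_n(C;\Z^w)$ is zero unless $w$ is the orientation character, so that condition is necessary for two ends. Suppose it holds, and let $u$ generate $H^1_c(W;\Z)\cong\Z$. Then $u\cap[W]$ is a fundamental class of $C$. By duality for $W$ and for $C$, the map
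\[
H^k(W;L)\to H^{k+1}_c(W;L),\qquad x\mapsto x\cup u,
\]
is an isomorphism for every $\Z C$-module $L$. Let $\bar u$ be the image of $u$ in the torsion free group $H^1(W;\Z)$. Since $2\bar u\cup u=2u\cup u=0$, we have $\bar u=0$. Hence $W$ has two ends, $H^k_\infty=H^k_+\oplus H^k_-$, and $u=\pm\delta(1,0)=\mp\delta(0,1)$. This proves (2).

Let $r_\pm\colon H^k(W;L)\to H^k_\pm(W;L)$ be the restrictions. We have $\delta(r_+x,0)=\pm x\cup u$, so $r_+$ is injective, and likewise $r_-$. Given $y\in H^k_+$, choose $x$ with $\delta(r_+x,0)=\delta(y,0)$. Then $(y-r_+x,0)=(r_+z,r_-z)$ for some $z$. This forces $z=0$ and $y=r_+x$. Thus $r_+$ is an isomorphism, and so is $r_-$.

It follows that $\varinjlim_UH^k(W,U;L)=0$ as $U$ runs over the neighbourhoods of either end. For injective $L$ we have $H^k(W,U;L)=\operatorname{Hom}_C(H_k(\tilde W,\tilde U),L)$. Fix $U$, which we may take to be open, and embed $H_k(\tilde W,\tilde U)$ in an injective module. This embedding dies in the limit, so $H_k(\tilde W,\tilde V)\to H_k(\tilde W,\tilde U)$ is zero for some $V$. Only finitely many $k$ matter and $\tilde W$ is contractible, so the first claim of (3) follows. In degree zero it says that the $C$-invariant set $\tilde V$ lies in one component of $\tilde U$. If $U$ is connected then $C$ permutes these components transitively, so $\tilde U$ is connected.
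\end{proof}

Let $T$ be a $G$-tree. It has finitely many orbits of edges. Since $T$ is contractible there is an equivariant map $f\colon\tilde M\to T$, which is onto by minimality. For an oriented edge $e$, with reverse $\bar e$, let $T_e$ be the closed half-tree that starts at the midpoint of $e$ and lies in the direction of $e$. It is unbounded, again by minimality. Put
\[
O_e=G_e\backslash f^{-1}(T_e)\subset M_{G_e}.
\]
Choose a compact set $F$ with $GF=\tilde M$. As $f(F)$ lies in a finite subtree, the elements $g$ for which $f(gF)$ contains the midpoint of $e$ form finitely many cosets $G_eg$. Those for which $f(gF)$ comes within distance $\frac12$ of a vertex $v$ form finitely many cosets $G_vg$. Moreover the half-trees $T_e$, for $e$ with origin $v$, are disjoint and are permuted by $G_v$. This gives two facts.
\begin{enumerate}
\item[(T1)] $M_{G_e}$ is the union of the closed non-compact sets $O_e$ and $O_{\bar e}$, whose intersection is compact.
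\item[(T2)] Let $e$ run over representatives of the $G_v$-orbits of edges with origin $v$. The coverings $M_{G_e}\to M_{G_v}$ embed the $O_e$ as disjoint closed sets, whose union has relatively compact complement.
\end{enumerate}

\begin{lemma}\label{edge}
Let $e$ be an edge of a $G$-tree.
\begin{enumerate}
\item $G_e$ has finite index in any $PD^n$ group containing it.
\item If $H\leq G$ is a $PD^n$ group commensurable with $G_e$, and $M_H$ has two ends, then $H\leq G_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (T1) and Lemma \ref{ends}(1), $H_n(G_e;\F)\neq0$. So (1) follows from Strebel's theorem.

For (2), let $S$ be the finite subtree spanned by the orbit $He$. If $S$ is one edge we are done, so suppose not. The kernel $L$ of the action of $H$ on $S$ is a $PD^n$ group, and has finite index in each $G_{he}$. Every terminal edge of $S$ is a translate of $e$. The outward half-trees of the terminal edges are disjoint, so they determine disjoint closed non-compact subsets of $M_L$ with compact frontiers. Since $M_L$ has at most two ends, $S$ is a segment whose endpoints correspond to those ends. No element of $H$ exchanges them, because $M_H$ has two ends. Hence $H$ fixes $S$ pointwise.
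\end{proof}

A subset of $G$ is \emph{$H$-finite} if it lies in finitely many cosets $Hg$. A set $X\subset G$ is \emph{proper $H$-almost invariant} if $X\triangle Xg$ is $H$-finite for all $g\in G$, while neither $X$ nor its complement is $H$-finite. Kropholler and Roller \cite{KR} proved the following. \emph{If $H$ is a $PD^n$ subgroup of a $PD^{n+1}$ group $G$, and there is a proper $H$-almost invariant set $X$ with $XH=X$, then there is a $G$-tree with one orbit of edges and an edge stabiliser commensurable with $H$.}

\begin{proposition}\label{tree}
\begin{enumerate}
\item If $j$ is as in Theorem \ref{main} and does not cross itself, there is a $G$-tree with one orbit of edges in which $H$ is a finite index subgroup of an edge stabiliser.
\item Let $\mathcal H$ be the set of subgroups $j_*\pi_1(N)$, and their conjugates, for $j$ as in Theorem \ref{universal}. If $\mathcal H\neq\emptyset$, there is a single $G$-tree in which every $H\in\mathcal H$ is a finite index subgroup of an edge stabiliser.
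\end{enumerate}
In both cases all edge stabilisers are finitely presented $PD^n$ groups.
\end{proposition}

\begin{proof}
(1) Choose a proper map $\phi\colon M_H\to\R$ taking the two ends to $\pm\infty$. Choose also an $H$-equivariant lift $\tilde\jmath\colon\tilde N\to\tilde M$ and a point $x_0$ in its image. Put $X_0=\{g:\phi(Hgx_0)>0\}$. A path in $M$ has only finitely many lifts which meet the compact set $\phi^{-1}(0)$, so $X_0$ is proper $H$-almost invariant.

The elevations are induced by the maps $g\tilde\jmath$ and are indexed by the double cosets $HgH$. All but finitely many miss $\phi^{-1}(0)$, and for these $HgH$ lies in $X_0$ or in its complement. On each remaining elevation $\phi$ is bounded above or below, so $HgH\cap X_0$ or $HgH\setminus X_0$ is $H$-finite. Changing $X_0$ by an $H$-finite set therefore produces a union $X$ of double cosets. Now apply the theorem of Kropholler and Roller and Lemma \ref{edge}(2).

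(2) Let $\mathcal A$ be the family of subgroups of $G$ that lie in a subgroup commensurable with a member of $\mathcal H$. For $H\in\mathcal H$ let $T_H$ be the tree from (1). Its edge stabilisers fix a point in every $G$-tree, since they have finite index subgroups with property FW. As $G$ is finitely presented, it has a JSJ tree $T$ over $\mathcal A$ \cite[Theorem 1]{GL}. By definition $T$ has edge stabilisers in $\mathcal A$, and maps equivariantly to every tree over $\mathcal A$ whose edge stabilisers fix points in all trees over $\mathcal A$. In particular it maps to each $T_H$. So $G$ fixes no point of $T$, and we may take $T$ to be minimal. By Lemma \ref{edge}(1) its edge stabilisers are commensurable with members of $\mathcal H$.

We may assume that $T\to T_H$ sends vertices to vertices and edges to geodesic segments. It is onto by minimality. So an edge $e'$ fixed by $H$ lies in the image of an edge $e$, and $G_e\leq G_{e'}$. By Lemma \ref{edge}, this inclusion has finite index and $H\leq G_e$.

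In both cases the edge stabilisers are torsion free and commensurable with fundamental groups of closed aspherical $n$-manifolds. This gives the last assertion.
\end{proof}

\section{Prerequisites from the theory of ends}\label{prereq}

\emph{In this section $n\geq4$. Transversality, general position and handle theory in the topological category are supplied by \cite{KS,FQ}.}

\begin{definition}\label{ribbon}
A \emph{ribbon} is an aspherical $(n+1)$-manifold $R$ with two ends such that $C=\pi_1(R)$ is a finitely presented $PD^n$ group, and such that the fundamental group at each end is stable and maps isomorphically onto $C$.
\end{definition}

The last condition says that inclusion induces a pro-isomorphism from the fundamental groups of connected neighbourhoods of the end to $C$. The name is borrowed from \cite{HR}. We need two classical theorems.

\medskip
\noindent\textbf{Collaring} (Siebenmann \cite{SiebThesis}). Let $W$ be a manifold of dimension at least $5$ with finitely many ends, each having stable, finitely presented fundamental group. Each end $\varepsilon$ has arbitrarily small connected closed neighbourhoods $U$, bounded by a connected hypersurface, with $\pi_1(\partial U)\cong\pi_1(U)\cong\pi_1(\varepsilon)$. The end is \emph{tame} if these are finitely dominated. If all ends are tame then $W\times S^1$ is the interior of a compact manifold. So is $W$, if in addition $\dim W\geq6$ and $\widetilde K_0(\Z\pi_1(\varepsilon))=0$ for each $\varepsilon$.

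\medskip
\noindent\textbf{Wrapping up} (Chapman, Hughes, Siebenmann; see \cite[Chapters 16 and 17]{HR}). A map $p\colon W\to\R$ is a \emph{bounded fibration} if there is a constant $c$ such that every homotopy in $\R$, with a given initial lift, can be lifted to $W$ with error at most $c$. If $W$ is a manifold of dimension at least $5$, a proper bounded fibration $W\to\R$ is boundedly homotopic to a manifold approximate fibration. In that case $W$ is an infinite cyclic cover of a closed manifold, with generating covering translation isotopic to the identity.

\begin{proposition}\label{product}
Let $R$ be a ribbon with fundamental group $C$.
\begin{enumerate}
\item $R\times S^1\cong L\times\R$ for a closed manifold $L$.
\item If $n\geq5$ and $\widetilde K_0(\Z C)=0$, then $R\cong N'\times\R$ for a closed manifold $N'$.
\item $R$ is an infinite cyclic cover of a closed manifold, with generating covering translation $\zeta$ isotopic to the identity.
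\item If $C\in\FJ$ and $N'$ is any closed aspherical $n$-manifold with fundamental group $C$, there is a homeomorphism $R\cong N'\times\R$ inducing the identity on $C$.
\end{enumerate}
\end{proposition}

Here and below we use the following properties of $\FJ$ \cite{BL,Lueck}. It is closed under finite direct products and finite index overgroups. For a torsion free member $C$, the groups $\Wh(C)$, $\widetilde K_0(\Z C)$ and $K_i(\Z C)$, $i<0$, vanish, and the $L$-theory assembly map is an isomorphism. Closed aspherical manifolds of dimension at least $5$ with fundamental group in $\FJ$ satisfy the Borel conjecture.

\begin{proof}
Let $U$ be a neighbourhood of an end as in the collaring theorem. The chain complex $C_*(\tilde U,\partial\tilde U)$ is a direct summand of $C_*(\tilde R,\partial\tilde U)$, up to chain equivalence. The latter is finitely dominated, because $C$ has type FP and $\partial U$ is compact. So $C_*(\tilde U)$ is finitely dominated, and hence so is $U$, by Wall's criterion \cite{WallFin}. Thus both ends are tame.

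It follows that $R\times S^1$, and under the hypotheses of (2) also $R$, is the interior of a compact manifold with two boundary components. The inclusion of either component is an isomorphism on $\pi_1$. By Lemma \ref{ends}(3), applied to collars, the universal cover of that component is acyclic. So the compact manifold is an $h$-cobordism of dimension at least $6$. The interior of such an $h$-cobordism is the product of a boundary component with $\R$. This proves (1) and (2).

Let $q\colon R\times S^1\to\R$ be the bundle projection given by (1). The circles $\{x\}\times S^1$ which meet a compact set have compact union. So there is an increasing sequence $(a_i)_{i\in\Z}$, unbounded in both directions, such that no circle meets both $q^{-1}(a_i)$ and $q^{-1}(a_{i+1})$. Reparametrise $\R$ so that $a_i=i$. The image of every circle now has diameter at most $2$. The proper map $x\mapsto q(x,1)$ is then a bounded fibration $R\to\R$: lift a homotopy exactly to $R\times S^1$ and project it to $R$. Wrapping up gives (3).

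Since $\zeta$ induces an inner automorphism, $R/\langle\zeta\rangle$ is a closed aspherical manifold with fundamental group $C\times\Z$. Its dimension is at least $5$. Under the hypotheses of (4) this identification of groups is therefore induced by a homeomorphism with $N'\times S^1$. Now pass to infinite cyclic covers.
\end{proof}

The next lemma compresses a ribbon into either of its ends.

\begin{lemma}\label{compress}
Let $O$ be a neighbourhood of an end $\varepsilon$ of a ribbon $R$. There is an open embedding $\psi\colon R\to R$ with image in $O$ which induces an inner automorphism of $\pi_1(R)$, and which agrees near $\varepsilon$ with an end-preserving homeomorphism of $R$.
\end{lemma}

\begin{proof}
Take $\zeta$ from Proposition \ref{product}(3) and a proper map $p\colon R\to\R$ with $p\zeta=p+1$. We may assume that $\varepsilon$ corresponds to $+\infty$. Let $\zeta_t$ be an isotopy from the identity to $\zeta$. By the isotopy extension theorem \cite{EK}, there is a compactly supported isotopy $g_t$, with $g_0=\id$, which agrees with $\zeta_t$ on $p^{-1}[-1,1]$. The isotopy $g_t^{-1}\zeta_t$ fixes $p^{-1}[-1,1]$ pointwise, so it preserves $p^{-1}(0,\infty)$. Define $\theta$ to be $g_1^{-1}\zeta$ on $p^{-1}(0,\infty)$ and the identity elsewhere. Then $\theta$ is a homeomorphism isotopic to the identity, and $\theta=\zeta$ on $p^{-1}[c,\infty)$ for some $c>0$.

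For $l\geq k\geq0$ the homeomorphisms $\theta^{-l}\zeta^l$ and $\theta^{-k}\zeta^k$ agree on $p^{-1}[c-k,\infty)$. Their limit $\psi_0$ is therefore an open embedding. It is the identity on $p^{-1}[c,\infty)$, and its image lies in $p^{-1}(0,\infty)$. On each compact set it agrees with a homeomorphism isotopic to the identity, so it induces an inner automorphism of the finitely generated group $\pi_1(R)$. Take $\psi=\zeta^m\psi_0$ for large $m$.
\end{proof}

It remains to produce ribbons from covering spaces of $M$. The projection $M_K\to M$ is covered by an isomorphism of tangent microbundles. Call a sequence of surgeries on $M_K$ \emph{normal} if this map and the stable bundle isomorphism extend over its trace. Since $M$ is aspherical and $n+1\geq5$, at each stage any circle that is null-homotopic in $M$, and any $2$-sphere, can be moved slightly to a framed embedded sphere on which the surgery is normal. This is surgery below the middle dimension \cite[Chapter 1]{Wall}.

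Suppose that we do surgery on a locally finite family of null-homotopic circles in $M_K$. The universal cover of the trace is $\tilde M\times I$ with $2$-handles attached, and its second homology relative to $\tilde M\times I$ is free abelian on those handles. Say that a $2$-sphere in the surgered manifold \emph{cancels} the circle $\gamma$ if one of its lifts represents the class of a single handle lying over $\gamma$.

\begin{lemma}\label{plus}
Let $C\leq G$ be a finitely presented $PD^n$ group such that $M_C$ has two ends, and let $O$ be an open neighbourhood of one of them, $\varepsilon$. There is a family $\Gamma$ of disjoint framed circles in $O$, null-homotopic in $M_C$, and there are disjoint framed $2$-spheres $s_\gamma$ in the result of surgery on $O$ along $\Gamma$, defined for all but finitely many $\gamma\in\Gamma$, such that:
\begin{enumerate}
\item all the surgeries are normal, and every neighbourhood of $\varepsilon$ contains all but finitely many of the circles and spheres;
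\item $s_\gamma$ cancels $\gamma$;
\item after all the surgeries, the fundamental group at $\varepsilon$ is stable and maps isomorphically onto $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a cofinal sequence $O\supset W_0\supset W_1\supset\cdots$ of connected closed neighbourhoods of $\varepsilon$, missing a neighbourhood of the other end. We require that $W_{i+1}\subset\operatorname{int}W_i$, and that
\begin{itemize}
\item $W_i$ is bounded by a connected hypersurface $\Sigma_i$ with $\pi_1(\Sigma_i)\to C$ onto;
\item $H_1(\tilde W_{i+1})\to H_1(\tilde W_i)$ is zero, where tildes denote preimages in $\tilde M$.
\end{itemize}
Both conditions come from Lemma \ref{ends}(3). For the first, use transversality to find a small connected neighbourhood which is a manifold with compact boundary. Its fundamental group maps onto $C$. Remove from it tubes around finitely many arcs which join the boundary components and carry generators of $C$.

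The manifold $Z_i=W_i\setminus\operatorname{int}W_{i+1}$ is compact and connected. As $C$ is finitely presented, the kernel of the surjection $\pi_1(Z_i)\to C$ is normally generated by finitely many disjoint circles in the interior of $Z_i$. Let $\Gamma$ consist of these circles, for all $i\geq0$, framed for normal surgery. Let $Y_i$ be the trace of the surgeries on $W_i$ and let $W_i'$ be their result. By van Kampen's theorem $\pi_1(Y_i)\cong C$: the part over each $Z_l$ has fundamental group $C$, and each $\pi_1(\Sigma_l)$ maps onto $C$. The dual handles have index $n\geq4$, so $W_i'\to Y_i$ is an isomorphism on $\pi_1$ and $\pi_2$. In particular (3) holds at this stage.

Let $\gamma\in\Gamma$ lie in $Z_i$ with $i\geq1$. A lift of $\gamma$ bounds a $2$-chain in $\tilde W_{i-1}$. With the core of the corresponding handle, this chain forms a $2$-cycle in the simply connected space $\tilde Y_{i-1}$. By the Hurewicz theorem its class is represented by a lift of a $2$-sphere $s_\gamma$ in $W'_{i-1}$, and $s_\gamma$ cancels $\gamma$. These spheres tend to $\varepsilon$. By general position we may make them embedded and disjoint, and frame them for normal surgery with thin tubular neighbourhoods. This gives (1) and (2).

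The manifolds before and after the surgeries on the $s_\gamma$ have a common open subset. In each it is the complement of a locally finite family of spheres, of codimension $n-1$ and $3$ respectively. Removing a closed locally flat submanifold of codimension at least $3$ from an open set changes neither its components nor their fundamental groups. So the pro-fundamental group at $\varepsilon$ is unchanged, and (3) still holds.
\end{proof}

We call the data in Lemma \ref{plus} a \emph{pattern} at $\varepsilon$. Finitely many circles have been left uncancelled so that the whole pattern fits inside $O$. It can then be copied into other covering spaces.

\begin{lemma}\label{complete}
Let $K\leq G$. Suppose given finitely many subgroups $C_i\leq K$ and patterns in open sets $O_i\subset M_{C_i}$. Suppose that the coverings $M_{C_i}\to M_K$ embed the closures of the $O_i$ as disjoint closed sets. Copy the patterns into $M_K$. After adding finitely many $2$-spheres, the surgeries turn $M_K$ into an aspherical manifold $P$. There is a map $P\to M$, covered by a stable isomorphism of tangent microbundles, which takes $\pi_1(P)$ isomorphically onto $K$.
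\end{lemma}

\begin{proof}
The copied spheres still cancel their circles, since this is a statement about lifts to $\tilde M$. Each of the finitely many remaining circles is null-homotopic in $M_K$. A null-homotopy and the core of its handle form a sphere in the trace, which we push into the surgered manifold. It cancels the circle. Make these extra spheres embedded and disjoint from each other and from the copied spheres, and frame them for normal surgery.

Let $Y$ be the trace of all the surgeries. Then $\pi_1(Y)=K$. The handle chain complex of $(\tilde Y,\tilde M)$ lies in degrees $2$ and $3$, and its differential is a bijection between the bases. So $M_K\to Y$ is a homotopy equivalence. Seen from $P$, the handles have indices $n-1\geq3$ and $n$, and the differential is again a bijection between bases, up to sign. So $P\to Y$ is a homotopy equivalence too. The last assertion holds because the surgeries are normal.
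\end{proof}

The surgeries are locally finite and do not change the set of ends. In particular, choosing a pattern at each end of $M_C$ and taking $K=C$ turns $M_C$ into a ribbon.

\section{Proofs of Theorems \ref{main}, \ref{universal} and \ref{realise}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{realise}]
Subdivide $T$ so that the endpoints of each edge lie in different orbits. By (T1) and Lemma \ref{ends}, $M_{G_e}$ has exactly two ends, with neighbourhoods $O_e$ and $O_{\bar e}$. We name these ends $e$ and $\bar e$. All choices below are made for orbit representatives and then translated by $G$.

\emph{The pieces.} For each oriented edge $e$, choose a pattern at the end $e$, in an open set whose closure lies in $O_e\setminus O_{\bar e}$. By Lemma \ref{complete}, the patterns at $e$ and $\bar e$ turn $M_{G_e}$ into a ribbon $R_e=R_{\bar e}$. By (T2) and the same lemma, the patterns of the edges with origin $v$ turn $M_{G_v}$ into an aspherical manifold $P_v$ with fundamental group $G_v$. The universal covers $\tilde R_e$ and $\tilde P_v$ are obtained from $\tilde M$ by the lifted surgeries, so $G$ acts on $\coprod_e\tilde R_e$ and on $\coprod_v\tilde P_v$.

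The extra spheres of Lemma \ref{complete} lie in compact sets. Hence, if $e$ has origin $v$, an open neighbourhood $O'_e$ of the end $e$ of $R_e$ is also a neighbourhood of an end of $P_v$. Its preimage $\tilde O'_e\subset\tilde R_e$ embeds $G_e$-equivariantly in $\tilde P_v$. For fixed $v$ these subsets of $\tilde P_v$ are disjoint, and $P_v\setminus\bigcup_eO'_e$ is compact.

\emph{The gluing.} Lemma \ref{compress} gives open embeddings $\psi_e\colon R_e\to O'_e$. They induce inner automorphisms, so they lift to $G_e$-equivariant open embeddings $\tilde\psi_e\colon\tilde R_e\to\tilde O'_e\subset\tilde P_v$. Define
\[
E=\Bigl(\coprod_v\tilde P_v\Bigr)\Big/\bigl(\tilde\psi_e(x)\sim\tilde\psi_{\bar e}(x)\bigr),\qquad M'=G\backslash E.
\]
Thus $M'$ is obtained from finitely many manifolds $P_v$ by identifying disjoint open subsets in pairs. It is locally Euclidean and second countable, and it contains disjoint open copies of the $R_e$. Over $P_v$ the map $E\to M'$ is $G\times_{G_v}\tilde P_v\to P_v$, so it is a regular covering with group $G$.

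\emph{$M'$ is Hausdorff.} Let $e$ run from $v$ to $w$. A sequence in $R_e$ tending to the end $e$ is sent to infinity in $P_v$ by $\psi_e$. One tending to $\bar e$ is sent to infinity in $P_w$ by $\psi_{\bar e}$. So $(\psi_e,\psi_{\bar e})\colon R_e\to P_v\times P_w$ is proper. The gluing relation is therefore an open equivalence relation with closed graph, and the quotient is Hausdorff.

\emph{$M'$ is compact.} Choose disjoint open neighbourhoods $V_e$ and $V_{\bar e}$ of the two ends of $R_e$. Then $\psi_e(V_e)$ is a neighbourhood of the corresponding end of $P_v$, so
\[
F_v=P_v\setminus\bigcup_e\psi_e(V_e)
\]
is compact, the union being over the edges with origin $v$. A point $\psi_e(x)$ with $x\in V_e$ is identified with $\psi_{\bar e}(x)$, which lies in $F_w$ because $x\notin V_{\bar e}$. So the finitely many sets $F_v$ cover $M'$.

\emph{$M'$ is aspherical.} The sets $\tilde P_v$ form an open cover of $E$ by contractible sets. Two of them meet exactly when the vertices are joined by an edge $e$, and they then meet in the contractible set $\tilde R_e$. No three of them meet. By the nerve theorem $E\simeq T$. So $E$ is contractible and $\pi_1(M')=G$, with $\pi_1(R_e)$ included as $G_e$.
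\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). Apply Theorem \ref{realise} to the tree of Proposition \ref{tree}(1). We obtain $M'$ and an open ribbon $U\subset M'$ whose fundamental group $C$ contains $H$ with finite index. Let $U_0\to U$ be the cover belonging to $H$. All these spaces are aspherical, so the identifications of fundamental groups are induced by homotopy equivalences $h'\colon N\to U_0$ and $h\colon M'\to M$. For the same reason the composite \eqref{diagram} is homotopic to $j$. This proves (b).

By Proposition \ref{product}(1), $U\times S^1$ deformation retracts to a hypersurface in $M'\times S^1$, which proves (c). Under the further hypothesis $U\cong N'\times\R$, by Proposition \ref{product}(2) or (4), which proves (d).

Next assume (b). We may suppose that $M=M'$ and $j=p\circ h'$. Let $S\subset M_H$ be the image of the lift of $j$ that is an isomorphism on $\pi_1$. It lies in a component $U_H$ of the preimage of $U$, and $U_H\to U$ is a finite cover. Every elevation maps into a single component of this preimage. One that maps into $U_H$ is a finite cover of $N$, and so is compact.

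Any other elevation $D$ misses $S$. The non-zero element $u$ of $H^1_c(M_H;\F)\cong H_n(M_H;\F)\cong\F$ is dual to a cycle in $S$, so it pulls back to zero in $H^1_c(D;\F)$. On the other hand $u=\delta(1,0)$, where $(1,0)\in H^0_\infty(M_H;\F)$ distinguishes the two ends. If $D$ reached both ends, the pullback of $(1,0)$ would be non-constant. As $D$ is connected, its coboundary would then be non-zero. This proves (a).

Finally, (d) implies (b), by taking a bicollar. Applying the implications from (d) to (a) to the map $j\times\id$, we see that (c) prevents $j\times\id$ from crossing itself. Its elevations are the products of those of $j$ with $S^1$, so (c) implies (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
If there are no such maps, take $M'=M$ and $r=0$. Otherwise apply Theorem \ref{realise} to the tree of Proposition \ref{tree}(2), and let the $U_i$ be the resulting ribbons. For each $j$, a conjugate of $j_*\pi_1(N)$ has finite index in some $\pi_1(U_i)$. Now argue as in the first two paragraphs of the preceding proof.
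\end{proof}

\section{Superrigidity: Theorem \ref{rigid}}\label{rigidity}

\begin{proof}[Proof of Theorem \ref{rigid}]
Take $M'$, $U$ and $C$ as in the proof of Theorem \ref{main}. Then $C\in\FJ$. If $n\geq5$ then $U\cong N'\times\R$. The cover of $N'$ belonging to $H$ is homeomorphic to $N$, compatibly with fundamental groups, by the Borel conjecture for $N$.

If $n=4$, by Proposition \ref{product}(4) it suffices to find a covering $N\to N'$ inducing $H\leq C$. If $C=H$, take $N'=N$. If $N$ is locally symmetric, choose a finite index subgroup $H_0\leq H$ which is normal in $C$. By Mostow rigidity, after normalising the metrics on the factors, conjugation on $H_0$ defines a homomorphism $C\to\operatorname{Isom}(\tilde N)$ extending the inclusion of $H$. Its kernel is finite, hence trivial, and its image is discrete and torsion free. Take $N'=C\backslash\tilde N$. This proves the first assertion.

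If $M$ satisfies the Borel conjecture then $h$ is homotopic to a homeomorphism, and we are done.

Suppose that $H$ has finite height. Cut $M'$ along $N'$ into one or two compact manifolds $Q_v$, with fundamental groups $G_v$, and let $T$ be the Bass--Serre tree. Its edge set is $G/C$. Since $[C:H]<\infty$ and $G$ is torsion free, all sufficiently long segments of $T$ have trivial pointwise stabiliser.

Knopf \cite[Theorem A]{Knopf} proved that a group acting on a tree in this way satisfies the $K$-theoretic Farrell--Jones conjecture relative to the family of subgroups fixing a vertex or two ends. It also satisfies the $L$-theoretic conjecture relative to the overgroups of index at most two of these subgroups. In our case a member of either family which fixes no vertex is infinite cyclic and acts freely on $T$. For an infinite cyclic group the assembly maps with coefficients in $\Z$ are isomorphisms, by the Bass--Heller--Swan and Shaneson theorems. By the transitivity principle (see \cite{Lueck}) we may therefore use the family of subgroups fixing a vertex, for which $T$ is a classifying space. So $K_*(\Z-)$ and $L_*^{\langle-\infty\rangle}(\Z-)$ have Mayer--Vietoris sequences for the splitting.

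Write $\Wh_1=\Wh$, $\Wh_0=\widetilde K_0$ and $\Wh_i=K_i$ for $i<0$. These groups vanish for $C$, so
\begin{equation}\label{whitehead}
\bigoplus_v\Wh_i(G_v)\cong\Wh_i(G)\qquad(i\leq1).
\end{equation}
By \eqref{whitehead} and the Rothenberg sequences, the relative groups which measure the failure of the Mayer--Vietoris sequence are the same for all the decorations $h,p,\langle-1\rangle,\dots$. Their direct limit is zero, so they all vanish. Hence $L^h_*$ has a Mayer--Vietoris sequence, and so do Ranicki's structure groups $\mathbb S^h_*$, the relative groups of the $1$-connective assembly map \cite{Ranicki}. In particular
\[
\bigoplus_v\mathbb S^h_{n+2}(Q_v)\longrightarrow\mathbb S^h_{n+2}(M')\longrightarrow\mathbb S^h_{n+1}(N')
\]
is exact. The last group is zero, because $C\in\FJ$ and $N'$ is aspherical of dimension $n$.

As $n+1\geq5$, the groups $\mathbb S^h_{n+2}(Q_v)$ and $\mathbb S^h_{n+2}(M')$ are the sets of $h$-cobordism classes of manifold structures on $Q_v$ relative to its boundary, and on $M'$ \cite[\S18]{Ranicki}. The first map is given by gluing. So a homotopy inverse $M\to M'$ of $h$ is $h$-cobordant, over $M'$, to a structure $M''\to M'$ obtained by replacing each $Q_v$ with a manifold $Q''_v$ having the same boundary. In particular $M''$ contains $N'$.

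By \eqref{whitehead}, the torsion of this $h$-cobordism on $M''$ is also the torsion of a union of $h$-cobordisms on the $Q''_v$ which are products over the boundary. By the $s$-cobordism theorem, two $h$-cobordisms on $M''$ with equal torsion are homeomorphic relative to $M''$. So the $h$-cobordism from $M''$ to $M$ contains a bicollared copy of $N'\times I$. Its far end is a hypersurface in $M$ homotopic to $h|_{N'}$, as required.
\end{proof}

\section{Pontryagin numbers: Corollary \ref{obstruction}}\label{application}

The last proof uses only the cover $M_H$, in the spirit of Novikov's proof of the topological invariance of rational Pontryagin classes. It needs no splitting of $G$, so it applies even to maps which cross themselves.

\begin{proof}[Proof of Corollary \ref{obstruction}]
Suppose that $j\colon N\to M$ is $\pi_1$-injective, with image group $H$. By Lemma \ref{ends}, $M_H$ has two ends. Lemmas \ref{plus} and \ref{complete} turn it into a ribbon $R$, with a map $\rho\colon R\to M$ which induces the inclusion of $H$ and is covered by a stable isomorphism of tangent microbundles. By Proposition \ref{product}(4) we have $R\cong N\times\R$, and $\rho|_N\simeq j$ by asphericity. So the rational Pontryagin classes satisfy $p_i(N)=j^*p_i(M)$.

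A non-zero Pontryagin number of $N$ therefore gives a non-zero element of $H^{4d}(M;\mathbb Q)\cong H_1(M;\mathbb Q)$. This contradicts $b_1(M)=0$.
\end{proof}

\end{document}
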